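\documentclass[aps,prb,amsmath,amssymb]{revtex4}

\begin{document}

\title{Sign and Exact Exponent of the Spin Hall Effect
in Disordered Two Dimensional Hopping Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hopping between randomly placed sites in a plane is considered in the
presence of Rashba spin-orbit interaction. The spin Hall mobility is written
as a sum over triads of sites, each weighted by its area in the harmonic
coordinates of the resistor network. For an infinite Poisson network with
localization radius $a$ and percolation distance $r_c$, we prove that at
strong disorder this sum has the same sign as on the ordered lattice and the
magnitude $\exp[-(3+o(1))r_c/a]$. It is carried by nearly equilateral triads
of side $r_c$. The spin Hall mobility therefore scales as the power $3/2$ of
the drift mobility, and the current-induced spin polarization as the power
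$1/2$. The result also covers the anomalous and the ordinary hopping Hall
effect, where it proves the optimal triad hypothesis for positional disorder
in two dimensions.
\end{abstract}

\maketitle

\section{Introduction}

Spin-orbit interaction (SOI) allows an electric current to separate and to
orient spins. Localized carriers are attractive for this purpose, because
their spins relax slowly. Charge and spin are then coupled by the
interference of a direct hop with a hop through a third site, the process
that also produces the hopping Hall effect.\cite{Holstein} Damker, B\"ottger,
and Bryksin\cite{DBB} derived the corresponding rate equations for Rashba SOI.
They calculated the spin Hall mobility $\mu_{yx}$ of a triangular lattice and
left the disordered system open.

Disorder was later included in the two-site spin dynamics\cite{Beckmann} and
in the ac spin Hall effect.\cite{Entin} The work closest to ours is that of
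Smirnov and Golub\cite{SG} and of Shumilin, Smirnov, and Golub.\cite{SSG}
These authors related the dc spin Hall effect to current-induced spin
orientation and simulated it on Poisson networks. The response reaches a
plateau when on-site spin relaxation is slow and the sample is larger than
the spin diffusion length. Ref.~\onlinecite{SSG} analyzes the response by
percolation arguments, which it describes as qualitative.

The same problem has a long history for the ordinary Hall
effect.\cite{BB,FP,BK,GGK} The usual hypothesis is that the response comes
from optimal triads, which sit at junctions of the critical network and have
three sides close to the percolation distance. Simulations support this for
positional disorder, but not for variable range hopping.\cite{SS} For the
anomalous Hall effect of insulators, percolation estimates give an interval
for the exponent relating transverse and longitudinal conductivity.\cite{LLS}
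We know of no proof of the sign or of the exponent in any of these strongly
disordered networks. Unlike the conductivity, the transverse response has no
minimum principle. It is a sum of terms of undetermined sign, and
cancellations could change its exponent. In three dimensional composites even
the sign can be reversed.\cite{BM}

Here we settle both questions for positional disorder in two dimensions. We
start from the rate equations of Ref.~\onlinecite{DBB}, in linear response and
to lowest order in the SOI. No approximation is made in the disorder average,
and the sample is made infinite before the limit of strong disorder is taken.
The exponent turns out to be the one that the optimal triad hypothesis
predicts.

Section \ref{secmodel} defines the model. In Sec.~\ref{secrate} the rate
equations are reduced to a sum over triads. Section \ref{secbulk} states the
main result, gives the upper bound, and shows that the relevant triads do not
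cancel. Section \ref{seclower} gives the lower bound, and Sec.~\ref{secdiss}
discusses the consequences. The appendices contain the technical estimates.

\section{Rashba Spin-Orbit Interaction in a Random Network}
\label{secmodel}

The sites ${\bf R}_m$ form a Poisson process $\omega$ of density $n_s$. They
have equal energies and a small mean occupation $\rho$. With
${\bf R}_{mn}={\bf R}_m-{\bf R}_n$ and the Rashba vector ${\bf K}=K{\bf e}_z$,
the resonance integrals are
\begin{equation}
\hat J_{mn}=J_0\,e^{-|{\bf R}_{mn}|/a}\,
e^{-{\rm i}\boldsymbol\sigma\cdot({\bf K}\times{\bf R}_{mn})}.
\end{equation}
Every pair of sites is a bond. In zero field, the rate of a bond of length $r$
and the real three-site rate of a triad $T$ with sides $r_1\le r_2\le r_3$ are
\begin{equation}
W=W_0e^{-2r/a},\qquad w_T=w_0e^{-(r_1+r_2+r_3)/a}.
\label{rates}
\end{equation}
The rate $w_T$ is called $W^R_{m_1m_2m}$ in Ref.~\onlinecite{DBB}. The phonon
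factors $W_0>0$ and $w_0\ne0$ are taken to be independent of distance, as in
Refs.~\onlinecite{SG,SSG}.

An $r$-path is a sequence of sites with steps of length at most $r$. Sites
joined by $r$-paths form an $r$-cluster. An infinite cluster appears at
$r=r_c\approx1.20\,n_s^{-1/2}$. We take $r_c$ as the unit of length and put
\begin{equation}
\xi=r_c/a\ge1,\qquad g(r)=e^{-2\xi(r-1)},
\end{equation}
so that a critical bond has conductance $g=1$.

The symbol $\langle\sum\cdots\rangle$ denotes the mean of a sum per unit area.
By ergodicity it equals the spatial average in almost every sample. For a
function $v$ on the sites, $\nabla_ev$ is its difference along the bond $e$,
and
\begin{equation}
\|v\|^2=\Big\langle\sum_eg_e|\nabla_ev|^2\Big\rangle .
\end{equation}
A function is stationary if its value at a site depends only on the
configuration as seen from that site.

The harmonic coordinates $\psi$ minimize $\|v\|$ over the closure, in this
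norm, of the fields $v_m={\bf R}_m+f_m$ with bounded stationary $f$. This is
the standard construction of homogenization theory.\cite{Kozlov,Faggionato}
The two-component field $\psi$ has stationary increments, and the currents
$I_e=g_e\nabla_e\psi$ obey Kirchhoff's law at every site. Up to a factor, its
components are the potentials of the resistor network for fields along the
two axes.

We write $A_T$ for the signed area of a triad and $A_T[v]$ for the signed area
of its image under $v$. The product $A_TA_T[v]$ does not depend on the order
of the vertices. The two quantities to be studied are
\begin{equation}
\Sigma=\tfrac12\|\psi\|^2,\qquad
H=\Big\langle\sum_T\sqrt{g_1g_2g_3}\;A_T\,A_T[\psi]\Big\rangle,
\label{defH}
\end{equation}
where $g_i=g(r_i)$.

\section{Rate Equations}
\label{secrate}

In a weak field ${\bf E}$ write
$\rho_m=\rho\,e^{\beta e{\bf E}\cdot{\bf R}_m}(1+u_m)$, where $\beta$ is the
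inverse temperature. The stationary charge equation has the solution
$u_m=-\beta e{\bf E}\cdot\psi_m$. The diffusion constant and the mobility are
\begin{equation}
D=W_0e^{-2\xi}\,\Sigma/n_s,\qquad \mu=\beta eD .
\end{equation}

We allow for a uniform in-plane polarization $\boldsymbol\rho_\parallel$ of
order $KE$. By detailed balance, the three-site rate multiplied by the
equilibrium occupation of the initial site is symmetric in the three sites.
To order $K^2E$ the spin equation of Ref.~\onlinecite{DBB} thus becomes
\begin{equation}
\frac{d\rho^z_m}{dt}=\sum_nW_{mn}\left(\rho^z_n-\rho^z_m
-2K{\bf R}_{mn}\cdot\boldsymbol\rho_\parallel\right)+\sum_{T\ni m}q^T_m,
\qquad
q^T_m=2K^2\rho\,w_TA_{mnl}\,(u_n-u_l),
\label{spinz}
\end{equation}
where $T=\{m,n,l\}$.

The three sources of a triad add up to zero, so they can be represented by
currents on its two shorter sides. These currents have finite dissipation per
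area, by the bound (\ref{local}) below. Equation (\ref{spinz}) therefore has a
stationary solution without mean gradient, that is, with $\nabla\rho^z$ in the
closure of the gradients of stationary functions.

The total bond current $i_e$ of this solution is free of sources. Hence the
mean current of $z$-spins is
\begin{equation}
{\bf J}^z=\Big\langle\sum_ei_e\nabla_e{\bf R}\Big\rangle
=\Big\langle\sum_ei_e\nabla_e\psi\Big\rangle .
\end{equation}
In the second form the unknown $\rho^z$ drops out, because $\psi$ is harmonic.
A triad contributes
\begin{equation}
\sum_{m\in T}q_m^T\psi_m
=4K^2\rho\,w_TA_TA_T[\psi]\;\beta e\,{\bf e}_z\times{\bf E}.
\end{equation}
Collecting the terms gives
\begin{equation}
{\bf J}^z=n_s\left(\rho\,\mu_{yx}\,{\bf e}_z\times{\bf E}
-2KD\boldsymbol\rho_\parallel\right),\qquad
\mu_{yx}=\frac{4\beta eK^2}{n_s}\Big\langle\sum_Tw_TA_TA_T[\psi]\Big\rangle
=\frac{4\beta eK^2w_0}{n_s}\,e^{-3\xi}H .
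\label{muyx}
\end{equation}
Expressions that are bilinear in the unperturbed potentials are familiar from
the ordinary Hall effect.\cite{BK} For nearest-neighbor hopping on a
triangular lattice of spacing $d$, one has $\psi={\bf R}$ and two triads per
site with $A_T^2=3d^4/16$. Then $\mu_{yx}=\frac32\beta eK^2d^4w_T$, which is
the result of Ref.~\onlinecite{DBB}.

For a sample polarized along $z$, the charge equation contains the same source
with $\rho^z$ in place of $\rho$. Thus $\mu_{yx}$ is also the anomalous Hall
mobility. In a weak magnetic field the phase $2K^2A_T$ is replaced by
$eBA_T/\hbar$, so $H$ determines the ordinary Hall effect as well.

At order $K^3$ the in-plane spin density changes at the rate $2K{\bf J}^z$.
This is the balance relation of Refs.~\onlinecite{SG,SSG} without on-site
relaxation. The fully relaxed state therefore has ${\bf J}^z=0$ and, to leading
order in $K$,
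\begin{equation}
\frac{\boldsymbol\rho_\parallel}{\rho}
=\frac{\mu_{yx}}{\mu}\,\frac{\beta e}{2K}\;{\bf e}_z\times{\bf E}.
\label{cisp}
\end{equation}

\section{Bulk System}
\label{secbulk}

Our main result is that the sum $H$ converges absolutely and that, as
$\xi\to\infty$,
\begin{equation}
H>0\ \text{ for all sufficiently large }\xi,\qquad \ln H=o(\xi).
\label{main}
\end{equation}
The known law\cite{AHL} $\ln\Sigma=o(\xi)$ is recovered along the way, in
Appendices \ref{appgood} and \ref{appcomp}.

From now on, sites are denoted by their positions $x,y,\dots$. The disc of
radius $R$ about the origin is $B_R$, and it holds $N_R$ sites. The disorder
average is $\mathbb E$. The sum of $g_e|\nabla_ev|^2$ over the bonds with an
end in a set $U$ is called the energy $\mathcal E_U(v)$. The positive constants
$c$ and $C$ do not depend on $\xi$ or $R$.

\subsection{Reduced network and upper bound}

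Fix $\delta=1/20$. A bond is short if $r\le1-\delta$ and long if $r>1+\delta$.
The reduced network is obtained by deleting the long bonds and giving the
short bonds a common conductance that tends to infinity. Its nodes are the
$(1-\delta)$-clusters, which are finite.

Its harmonic coordinates $\psi^\circ$ are defined as before, from the fields
$x^*+f$. Here $x^*$ is the barycenter of the node of $x$, and $f$ is constant
on nodes. Each finite component is given the value of the nearest site of the
infinite component. The currents are $I^\circ_e$. Within a node they are
distributed as in a network of equal resistors.

Let $Q_R$ be the largest of the following numbers: the energies
$\mathcal E_{B_R}$ of $\psi$ and $\psi^\circ$ in their respective networks, the
values $|I_e|^2$ and $|I_e^\circ|^2$ for $e\subset B_R$, and
$|\psi^\circ(x)-\psi^\circ(y)|^2$ for $x,y\in B_R$. Appendix \ref{applocal}
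shows that, uniformly in $R\ge1$,
\begin{equation}
\mathbb E\left[Q_R\mid\omega\cap B_R\right]\le e^{o(\xi)}(R+N_R)^C .
\label{local}
\end{equation}
Thus no local arrangement of sites, however rare, attracts an exponentially
large current or voltage.

For a triad in $B_R$ we have
$|A_T[\psi]|\le|\nabla_1\psi||\nabla_2\psi|$, and each side satisfies
$\sqrt{g_e}\,|\nabla_e\psi|\le\sqrt{Q_R}\min(1,g_e^{-1/2})$. With
$t_+=\max(t,0)$ this gives
\begin{equation}
\sqrt{g_1g_2g_3}\,|A_T[\psi]|\le Q_R\,e^{-\xi\Delta_T},\qquad
\Delta_T=r_3-1+(1-r_1)_++(1-r_2)_+\ \ge\ \max_i|r_i-1| .
\end{equation}
The last inequality is clear for $r_3\ge1$. For $r_3<1$ it follows from
$\Delta_T=(1-r_1)+(r_3-r_2)$.

We sum over the triads with centroid in a unit square, grouped by the integer
part of $r_3$, and apply Eq.~(\ref{local}) to each group. For every fixed
$\kappa\ge0$,
\begin{equation}
\Big\langle\sum_{T:\ \max|r_i-1|\ge\kappa}
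\sqrt{g_1g_2g_3}\,\big|A_TA_T[\psi]\big|\Big\rangle\le e^{-\kappa\xi+o(\xi)} .
\label{tail}
\end{equation}
The case $\kappa=0$ gives absolute convergence and the upper bound in
Eq.~(\ref{main}).

Call a triad critical if all its sides differ from $1$ by less than
$\delta/2$. Let $H^\circ$ be the sum (\ref{defH}) over critical triads only,
with $\psi^\circ$ in place of $\psi$. Appendix \ref{appcomp} shows that, in the
norm of the full network,
\begin{equation}
\|\psi^\circ-\psi\|\le e^{-\delta\xi+o(\xi)} .
\label{close}
\end{equation}
With $\phi=\psi^\circ-\psi$, a critical triad obeys
\[
\sqrt{g_1g_2g_3}\,\big|A_T[\psi^\circ]-A_T[\psi]\big|\le
e^{\delta\xi/2}\sqrt{Q_R}\,
\big(\sqrt{g_1}|\nabla_1\phi|+\sqrt{g_2}|\nabla_2\phi|\big).
\]
The Cauchy-Schwarz inequality and Eqs.~(\ref{local}), (\ref{tail}), and
(\ref{close}) then yield
\begin{equation}
|H-H^\circ|\le e^{-\delta\xi/2+o(\xi)} .
\label{HH}
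\end{equation}
It remains to show that $H^\circ\ge e^{-o(\xi)}$.

\subsection{Absence of cancellations}

Harmonic maps of planar networks and of two dimensional composites preserve
orientation.\cite{Tutte,BMM} The reduced network has crossing bonds, but it
retains this property. The reason is an elementary fact:
\begin{quote}
(G) A point farther than $1-\delta$ from both ends of a segment of length at
most $1+\delta$ is farther than $3/4$ from the segment.
\end{quote}
Indeed, $(1-\delta)^2-(1+\delta)^2/4>9/16$. In particular, two crossing bonds
of the reduced network have ends in a common node.

We work in the finite samples of Appendix \ref{appgood}. These are large discs
divided into sectors. The boundary nodes of each sector are pinned to one point
of its arc. Their harmonic coordinates converge locally to $\psi^\circ$, and
we denote them by the same symbol. All inequalities below are derived in the
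finite sample. They pass to the limit once only local increments of
$\psi^\circ$ are left in them.

Choose a random spanning forest with one pinned site in each tree and with
probability proportional to $\prod g_e$. Components without pinned sites are
omitted. The arm of a site $y$ is its path in the forest to a pinned site, and
$b(y)$ is the value at that site. For any triple ${\bf y}=(y_1,y_2,y_3)$,
\begin{equation}
A_{\bf y}[\psi^\circ]=\overline{A_{\bf y}[b]},\qquad\text{and hence}\qquad
|A_{\bf y}[\psi^\circ]|\le F({\bf y}):=\overline{|A_{\bf y}[b]|},
\label{forest}
\end{equation}
where the bar is the average over forests.

To see this, let $p(y,z)$ be the probability that a walk from $y$ first meets
the pinned set at $z$. Fomin's identity,\cite{Fomin} combined with Wilson's
algorithm,\cite{LP} states for distinct $z_j$ that
\[
\det p(y_i,z_j)=\sum_\pi{\rm sgn}(\pi)\,
P(\text{the arm of $y_i$ ends at $z_{\pi(i)}$ for all $i$}).
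\]
Since $\psi^\circ(y)=\sum_zp(y,z)b(z)$, the Cauchy-Binet formula gives
Eq.~(\ref{forest}).

Only forests with three different values $b(y_j)$ contribute. Their three arms
share no node. Continue each arm within its pinned node until it meets the
boundary circle. By (G) the three curves are disjoint, and they end on three
different arcs.

Suppose now that three spokes lead from a point $o$ to $y_1,y_2,y_3$ and meet
only at $o$. Suppose also that each point of spoke $j$ is within $3/4$ either
of $y_j$, or of a point that has no site within $1-\delta$. By (G), spoke $j$
does not meet the other two arms. The cyclic order of the points $b(y_j)$ on
the circle is then that of the spokes at $o$, for every contributing forest.
The sign of $A_{\bf y}[b]$ is thus fixed by the spokes, and
\begin{equation}
|A_{\bf y}[\psi^\circ]|=F({\bf y}).
\label{nocancel}
\end{equation}

For a critical triad take straight spokes from the centroid. Their lengths are
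below $\frac23(1+\delta)<\frac34$. Hence $A_TA_T[\psi^\circ]\ge0$, and every
term of $H^\circ$ is non-negative.

\section{Contribution of the Critical Triads}
\label{seclower}

Since there are no cancellations, it is enough to find one family of
configurations that contributes $e^{-o(\xi)}$ to $H^\circ$. We start from three
sites that span an appreciable harmonic area and connect a critical triad to
their arms by three chains of closely spaced sites. Room for the chains has to
be made without cutting the arms. Fix $0<\epsilon\le\delta/10$ and put
$h=1+4\epsilon$. Constants may depend on $\epsilon$.

\subsection{Making room}

For large $R$ define three rails in the complex plane,
\begin{equation}
\gamma_j(t)=t\exp\left\{{\rm i}\left[\frac{2\pi j}{3}
\pm4\pi\frac{(t-R)_+}{R}\right]\right\},\qquad 0\le t\le2R,\quad j=1,2,3,
\end{equation}
with a common sign. On each rail mark beads at arc length intervals $\epsilon$,
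beginning at $t=h/\sqrt3$. The first beads form an equilateral triangle of
side $h$.

A slit $S$ is obtained by keeping an initial string of beads on each rail,
reaching at least to radius $R/2$, and taking the union of the closed discs of
radius $h$ about them. There are at most $CR^3$ slits. A triple of tips for
$S$ consists of sites $x_j\notin S$, where $x_j$ is within $h+\epsilon$ of the
last kept bead of rail $j$. In the configuration $\omega\setminus S$,
Eq.~(\ref{nocancel}) holds for tips. The spokes follow the rails from the
origin to the last beads and then run straight to the $x_j$.

Consider a forest in which $y_1,y_2,y_3\in B_R$ have three different values
$b$. We claim that there are a slit and a triple of tips, one on each arm, such
that the arms avoid $S$ between the tips and the boundary.

Each arm contains a crossing of the ring $R\le|x|\le2R$, namely the one that
ends where the arm, coming from outside, first meets $B_R$. These crossings are
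disjoint, so their changes of polar angle differ by less than $2\pi$. For one
choice of the sign, each of them turns by more than $2\pi$ relative to the
rails. Every arm then crosses every rail, and so has a site within $h$ of one
of its beads.

The rest of the argument is the deferred acceptance procedure of Gale and
Shapley,\cite{GS} in the role that it plays in linkage theorems for
paths.\cite{Pym} On each arm a walker moves from the boundary towards the first
site in $B_R$. The walkers move one at a time, by the following rules.
\begin{enumerate}
\item A walker stops and waits when its site is within $h$ of a remaining bead.
For large $R$ only one rail can be that close.
\item The first such bead of this rail and all later ones are removed.
\item A walker that was already waiting at this rail moves on.
\end{enumerate}
Rails only become shorter, so the visited sites stay outside the slit. Every
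rail that has been cut has a waiting walker. If a walker ran past its last
site, at most two rails would have been cut. This is impossible, because the
walker would have cut the third. Thus all three walkers end up waiting at
different rails. Their sites are the required tips.

By Kirchhoff's formula,\cite{LP} the probability that the forest contains given
bonds $e_1,\dots,e_k$ is $\prod_ig_{e_i}\mathcal R_i$. Here $\mathcal R_i$ is
the effective resistance across $e_i$ when the pinned sites are identified and
$e_1,\dots,e_{i-1}$ are contracted. Removing the sites in $S$ can only raise
these resistances. It therefore cannot lower the probability of given arms
that avoid $S$. Summing over the arms of the tips, and using
Eq.~(\ref{nocancel}), we obtain
\begin{equation}
F({\bf y})\le\sum_S\ \sum_{\text{tips }{\bf x}}
\big|A_{\bf x}[\psi^\circ_{\omega\setminus S}]\big|
\le X_R:=N_{3R}^3\sum_SQ_{3R}(\omega\setminus S).
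\label{link}
\end{equation}
If only some of the forests are counted on the left, only the tips that they
produce are needed in the middle. Equation (\ref{local}), applied in $B_{3R}$
to $\omega\setminus S$, shows that $X_R$ obeys a bound of the form
(\ref{local}) too.

\subsection{Weak bonds on the arms}

Suppose that $y_1,y_2,y_3$ are joined by $r$-paths in $B_R$, with $r<1+\delta$.
Consider the forests in which one of their arms contains a bond $e\subset B_R$
longer than $r+\epsilon$. These forests contribute to $F({\bf y})$ at most
\begin{equation}
3N_R^4\,e^{-2\epsilon\xi}X_R .
\label{weak}
\end{equation}

Indeed, let $e$ lie on the arm of $y_1$. Removing $e$ detaches a subtree that
contains $y_1$ but not $y_2$. Some bond $e'$ of the $r$-path from $y_1$ to
$y_2$ leaves this subtree. Exchanging $e$ for $e'$ multiplies the weight of the
forest by at least $e^{2\epsilon\xi}$, and for given $e,e'$ the exchange is
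one-to-one. In the new forest $y_2$, $y_3$, and the other end of $e$ carry the
three old values of $b$. Equation (\ref{link}) for this triple gives the bound
(\ref{weak}).

\subsection{Inserting a triad}

Fix $\eta>0$ and take $R=4\eta\xi$. Consider the configurations with the
following properties:
\begin{enumerate}
\item $N_{16R}\le CR^3$.
\item A closed $(1+\epsilon)$-path in $8R<|x|<12R$ surrounds the origin.
\item The sites of the infinite $(1+\epsilon)$-cluster in $B_R$ are joined by
$(1+\epsilon)$-paths in $B_{4R}$.
\end{enumerate}
Call this event $\mathcal G$. Appendix \ref{appcomp} shows that, for large
$\xi$,
\begin{equation}
\mathbb E\Big[1_{\mathcal G}\max_{\bf y}|A_{\bf y}[\psi^\circ]|\Big]\ge\tfrac14,
\label{seed}
\end{equation}
where ${\bf y}$ runs over the triples of the sites in property 3.

Apply the bound (\ref{weak}) in $B_{16R}$ with $r=1+\epsilon$. Up to a mean
error $e^{-2\epsilon\xi+o(\xi)}$, we may keep only the forests whose three arms
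have no bond longer than $1+2\epsilon$ in $B_{16R}$. The arms cross the closed
path of property 2. By (G), the tips produced by these forests are joined to
each other by $(1+2\epsilon)$-paths in $B_{16R}\setminus S$. We call such tips
firm.

The numbers of slits and tips are bounded by powers of $\xi$. By
Eqs.~(\ref{forest}), (\ref{link}), and (\ref{seed}), there is a slit $S$,
depending on $\xi$ but not on $\omega$, with
\begin{equation}
\mathbb E\Big[\max_{\text{firm }{\bf x}}|A_{\bf x}[v]|\Big]\ge\xi^{-C},
\qquad v=\psi^\circ_{\omega\setminus S}.
\label{firm}
\end{equation}
Here and below the mean is restricted to configurations in which
$\omega\setminus S$ has firm tips and at most $CR^3$ sites in $B_{16R}$. Let
${\bf x}$ be the maximizing triple.

Now add one site at random in the disc of radius $\epsilon/4$ about each kept
bead. The resulting configuration is a Poisson process conditioned on an event
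$\mathcal D$ inside $S$. The area of $S$ and the number of beads are $O(R)$, so
\begin{equation}
P(\mathcal D)\ge e^{-C_\epsilon\eta\xi},
\label{cost}
\end{equation}
where $C_\epsilon$ does not depend on $\eta$.

The new sites form three nodes, which we call wires. Every bond leaving a wire
is longer than $1+3\epsilon$. Wire $j$ has a bond $e_j$ to $x_j$ that is
shorter than $1+6\epsilon$. The first sites of the wires form a critical triad
$T$ with sides below $1+5\epsilon$. Let $v'$ be the harmonic coordinates of the
new reduced network.

The wires hardly disturb the tips. Extend $v$ to the wires by the constant
$v(x_1)$, and let $\mathcal E$ and $\mathcal E'$ be the total energies without
and with the new bonds. Since $v$ and $v'$ minimize them,
\begin{equation}
\mathcal E'(v-v')=\mathcal E'(v)-\mathcal E'(v')\le\mathcal E'(v)-\mathcal E(v)
\le\xi^Ce^{-6\epsilon\xi}\,Q_{3R}(\omega\setminus S).
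\end{equation}
The resistance between firm tips is at most $\xi^Ce^{4\epsilon\xi}$. Hence
$|A_{\bf x}[v']-A_{\bf x}[v]|\le\xi^Ce^{-\epsilon\xi}Q_{3R}(\omega\setminus S)$,
which has an exponentially small mean by Eq.~(\ref{local}). Thus
Eq.~(\ref{firm}) holds for $v'$, and therefore for $F({\bf x})$ in the new
network.

Apply the bound (\ref{weak}) once more, now with $r=1+2\epsilon$ and
conditionally on $\mathcal D$. It shows that arms which visit a wire contribute
only $e^{-2\epsilon\xi+o(\xi)}$ to the mean of $F({\bf x})$.

Given three arms of the tips that avoid the wires, use Kirchhoff's formula for
$e_1,e_2,e_3$ in turn. The resistance across $e_j$ is at least the inverse of
the total conductance leaving wire $j$. Each of the three bonds is therefore
present with conditional probability at least $\xi^{-C}e^{-6\epsilon\xi}$. If
all are present, the vertices of $T$ have the same values of $b$ as the tips.
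Equation (\ref{nocancel}) for $T$ now gives
\begin{equation}
\mathbb E\big[\,|A_T[\psi^\circ]|\ \big|\ \mathcal D\,\big]
\ge\xi^{-C}e^{-18\epsilon\xi}.
\end{equation}

This triad has $\sqrt{g_1g_2g_3}\ge e^{-15\epsilon\xi}$ and $|A_T|\ge c$, and
its centroid lies in the unit square about the origin. All other terms of
$H^\circ$ are non-negative. With Eq.~(\ref{cost}),
\begin{equation}
H^\circ\ge\exp\left[-\left(33\epsilon+C_\epsilon\eta+o(1)\right)\xi\right].
\end{equation}
We can choose first $\epsilon$ and then $\eta$ as small as we like. Hence
$H^\circ\ge e^{-o(\xi)}$, which exceeds the error in Eq.~(\ref{HH}). This
completes the proof of Eq.~(\ref{main}).

\section{Discussion}
\label{secdiss}

Equations (\ref{muyx}) and (\ref{main}) show that at strong disorder
$\mu_{yx}$ has the same sign as on the ordered lattice. At fixed phonon factors
and as $n_sa^2\to0$,
\begin{equation}
\mu\propto e^{-(2+o(1))r_c/a},\qquad
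\mu_{yx}\propto K^2e^{-(3+o(1))r_c/a},\qquad
\frac{|\boldsymbol\rho_\parallel|}{\rho}\propto KE\,e^{-(1+o(1))r_c/a}.
\end{equation}
By Eq.~(\ref{tail}), triads with a side that differs from $r_c$ by more than
$\kappa r_c$ carry at most a fraction $e^{-(\kappa-o(1))r_c/a}$ of the effect.
This is the optimal triad hypothesis in a precise form. The small triads that
dominate when on-site spin relaxation is fast\cite{SG,SSG} are negligible here,
since their spin current flows back through their own sides.

The relation $\mu_{yx}/\mu=2\hbar K^2\mu_H/e$ to the Hall mobility $\mu_H$,
found for the lattice in Ref.~\onlinecite{DBB}, holds in the random network by
Sec.~\ref{secrate}. We have therefore also proved that the weak-field hopping
Hall mobility behaves as $e^{-(1+o(1))r_c/a}$.

For experiments, the simplest consequence concerns a series of samples with
different site densities at one temperature. A plot of $\ln|\mu_{yx}|$ against
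$\ln|\mu|$ should approach the slope $3/2$. For the current-induced
polarization at fixed field the slope is $1/2$, provided that SOI is the
dominant cause of spin relaxation.

The proof does not determine the pre-exponential factor, or the value of
$r_c/a$ beyond which the sign is guaranteed. It concerns the coefficients of
lowest order in $K$ and $E$, and does not bound the higher orders. It also does
not extend directly to variable range hopping, where crossing bonds need not be
short-circuited, or to three dimensions.

\appendix

\section{Percolation estimates and finite samples}
\label{appgood}

We use the following facts on planar continuum percolation.\cite{MR,ATT} For
$r<1$, the probability of an $r$-path from $B_1$ to distance $\ell$ decays
exponentially in $\ell$. For $r>1$ there is a unique infinite $r$-cluster, and
the same decay holds for curves that avoid all discs of radius $r/2$ about the
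sites.

Let $0<\epsilon<\delta$. The barycenters of the $(1-\epsilon)$-clusters give a
trial field for both networks. It varies only on bonds longer than
$1-\epsilon$, so that, in the respective norms,
\begin{equation}
\|\psi\|^2,\ \|\psi^\circ\|^2\le C_\epsilon e^{2\epsilon\xi}.
\label{trial}
\end{equation}

A radius $\ell\ge100$ is called good if the ring $\ell<|x|<16\ell$ has the
following properties:
\begin{enumerate}
\item It holds at most $\ell^3$ sites and no $(1-\epsilon)$-path of diameter
above $\ell/2$.
\item A closed $(1+\epsilon)$-path $\Gamma$ in $2\ell<|x|<3\ell$ winds around
the origin.
\item A $(1+\epsilon)$-path in the ring leads from $|x|<3\ell/2$ to
$|x|>13\ell$.
\end{enumerate}
By the facts above and planar duality, $\ell$ is bad with probability at most
$C_\epsilon e^{-c_\epsilon\ell}$.

Let $\ell_*$ be the first member of the sequence $\ell,4\ell,16\ell,\dots$ from
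which on all members are good. By (G) the paths of successive good radii are
connected, so they belong to the infinite $(1+\epsilon)$-cluster. All sites of
this cluster in $B_{4\ell_*}$ are joined within $B_{16\ell_*}$, through the
closed path of the radius $4\ell_*$.

The finite sample is a disc $\Omega$ of radius $L$, with center chosen
uniformly in $B_L$. Nodes not contained in $\Omega$ are pinned. Those among
them that come within distance $2$ of $\Omega$ are the boundary nodes. A ray
from the center is free if it stays farther than $2$ from all boundary nodes.

A given ray is free with probability bounded away from zero. It suffices that a
large fixed disc about its intersection with the circle is empty, and that no
node at a larger distance $d$ has diameter above $d/10$. With probability
tending to one, all nodes meeting $B_{3L}$ have diameter below $\ln^2L$. Rays
that meet the circle $\ln^3L$ apart are then decided by disjoint regions.
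Hence, with probability tending to one, free rays divide the circle into arcs
shorter than $L^{1/4}$.

Each boundary node is pinned to the midpoint of the arc of its sector. The
other pinned nodes keep the values $x^*$. For either network, let $\psi^L$
minimize the energy with these values, and write $\psi$ for the harmonic
coordinates of the infinite network.

Let $\mathcal E$ be the bilinear energy form of the bonds with an end within
$\sqrt L$ of $\Omega$. Since $\psi$ is harmonic and $\psi^L-x^*$ has finite
support,
\begin{equation}
\mathcal E(\psi^L-\psi)=\mathcal E(\psi^L)-2\mathcal E(\psi,x^*)
+\mathcal E(\psi).
\end{equation}
After division by $|\Omega|$, both $\mathcal E(\psi,x^*)$ and
$\mathcal E(\psi)$ tend to $\|\psi\|^2$, by the ergodic theorem. Any trial
field $x^*+f$ can be given the pinned values at a cost $o(L^2)$. Thus
$\mathcal E(\psi^L)/|\Omega|\le\|\psi\|^2+o(1)$, and
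$\mathcal E(\psi^L-\psi)=o(L^2)$ in probability.

Averaging over the center shows that $\mathcal E_{B_R}(\psi^L-\psi)\to0$ in
probability for every $R$, and almost surely along a subsequence. The locally
modified configurations used in this paper have absolutely continuous laws, so
they converge too. For large $L$ a local modification does not change the
pinned values.

\section{Local bound on currents and voltages}
\label{applocal}

We prove Eq.~(\ref{local}) by resampling the sites in a disc, in the spirit of
the single-bond estimates of Ref.~\onlinecite{GO}. The argument applies to both
networks.

Assume first that $\ell,4\ell,\dots$ are all good. This event depends only on
the sites outside $B_\ell$. Let $V$ be the union of the
$(1-\epsilon)$-clusters of the sites of $\Gamma$. Let $U$ consist of the
remaining sites around which $\Gamma$ winds. Then
$\omega\cap B_\ell\subset U$ and $U\cup V\subset B_{4\ell}$. Put
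$M=N_\ell+2\ell^3$.

Take $x\in U$ and $y\notin U\cup V$. The segment $xy$ crosses $\Gamma$. By (G)
the crossing point is farther than $3/4$ from $x$ and from $y$, while it is
within $(1+\epsilon)/2$ of a site $z$ of $\Gamma$. Therefore
\begin{equation}
|x-y|>3/2,\qquad |z-y|<|x-y|,\qquad |z-x|<|x-y| .
\label{screen}
\end{equation}
All bonds leaving $U$ are thus longer than $1-\epsilon$. By the bounds on the
numbers of sites in the rings, their total conductance is
$G\le Ce^{2\epsilon\xi}M^2$.

Fix a site $z_0$ of $\Gamma$. For a function $\phi$ given outside $U$, let
$\hat\phi$ be its extension to $U$ by the constant $\phi(z_0)$. Let
$\mathcal E_0$ be the energy of the bonds with an end in $V$ and none in $U$.
Since $V$ is connected by $(1+\epsilon)$-paths,
\begin{equation}
|\phi(z)-\phi(z_0)|^2\le Me^{2\epsilon\xi}\,\mathcal E_0(\phi),\qquad z\in V.
\label{oscV}
\end{equation}
For a bond $xy$ leaving $U$, take $z=y$ if $y\in V$, and take $z$ from
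Eq.~(\ref{screen}) otherwise. Then
\[
g_{xy}|\phi(y)-\phi(z_0)|^2\le2g_{zy}|\phi(y)-\phi(z)|^2
+2g_{xy}|\phi(z)-\phi(z_0)|^2,
\]
where the first term is absent for $z=y$. Summation gives
\begin{equation}
\mathcal E_U(\hat\phi)\le\Lambda\,\mathcal E_0(\phi),\qquad
\Lambda=Ce^{4\epsilon\xi}M^3\ge1 .
\label{extend}
\end{equation}

Let $\omega'$ agree with $\omega$ outside $B_\ell$ and have at most $\ell^3$
sites inside. Primes refer to $\omega'$. The set $V$ and the sites outside $U$
are unchanged, and Eq.~(\ref{extend}) holds for $\omega'$ with the same
$\Lambda$. Let $v$ and $v'$ be the two solutions in a finite sample. Put
$\phi=\hat v'-v$ and $Z=\mathcal E'_{U'\cup V}(v')$.

Harmonicity gives $\mathcal E(v,\phi)=0$ and $\mathcal E'(v',\hat\phi)=0$ for
the total energy forms. Consequently
\begin{equation}
\mathcal E(\phi)=\mathcal E(\hat v',\phi)
=\mathcal E_U(\hat v',\phi)-\mathcal E'_{U'}(v',\hat\phi)
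\le2\sqrt{\Lambda Z\,\mathcal E(\phi)} .
\end{equation}
Thus $\mathcal E(\phi)\le4\Lambda Z$ and
$\mathcal E_{U\cup V}(v)\le12\Lambda Z$. The last inequality passes to the
infinite sample.

It also controls the other entries of $Q_\ell$. Each component of the current
is a flow without cycles. Its value on a bond in $U$ is therefore at most the
total current entering $U$, which gives $|I_e|^2\le G\,\mathcal E_U(v)$. In the
reduced network, bonds from $U$ lead only to $V$. By the maximum principle, the
values of $\psi^\circ$ on $U$ lie in the convex hull of those on $V$. This
includes the finite components, by the last inequality in Eq.~(\ref{screen}).
The values on $V$ are controlled by Eq.~(\ref{oscV}).

Now draw the interior of $\omega'$ independently from the Poisson law. It has
at most $\ell^3$ sites with probability above $1/2$, and
$\mathbb EZ\le C_\epsilon\ell^2e^{2\epsilon\xi}$ by Eq.~(\ref{trial}). Hence
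\begin{equation}
\mathbb E\left[Q_\ell\,1\{\ell,4\ell,\dots\text{ good}\}\mid
\omega\cap B_\ell\right]\le C_\epsilon e^{8\epsilon\xi}M^5 .
\label{goodlocal}
\end{equation}

To remove the indicator, put $\ell_k=4^k\max(R,100)$. Either all $\ell_k$ are
good, or there is a last bad one. The event that $\ell_k$ is bad is decided
inside $B_{\ell_{k+2}}$ and is independent of $\omega\cap B_R$. We apply
Eq.~(\ref{goodlocal}) at the radius $\ell_{k+2}$, use the Cauchy-Schwarz
inequality for the number of sites outside $B_R$, and sum over $k$. The result
is $C_\epsilon e^{8\epsilon\xi}(R+N_R)^{15}$. Since $\epsilon$ is arbitrary,
Eq.~(\ref{local}) follows.

Now fix any $\epsilon$ and any power $p$. Equation (\ref{local}), summed in the
same way over the values of $\ell_*$, gives
\begin{equation}
\mathbb E\left[(\ell_*+N_{16\ell_*})^p\,Q_{16\ell_*}\,
1\{\ell_*>\ell\ \text{or}\ N_\ell>\ell^3\}\right]
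\le e^{o(\xi)-c_\epsilon\ell}.
\label{badlocal}
\end{equation}
Without the indicator the mean is finite.

\section{Area sum rule and comparison of the networks}
\label{appcomp}

For $z\in\mathbb Z^2$ let $\tilde z$ be the nearest site of the infinite
$(1+\epsilon)$-cluster. For $|z|\le2$ these sites lie in $B_{4\ell_*}$ and are
joined by $(1+\epsilon)$-paths in $B_{16\ell_*}$. A field $v$ with stationary
increments, in either network, therefore satisfies
$|v(\tilde z)-v(\tilde0)|^2\le
e^{2\epsilon\xi}N_{16\ell_*}\mathcal E_{B_{16\ell_*}}(v)$.
Summing over the values of $\ell_*$ with the Cauchy-Schwarz inequality gives
\begin{equation}
\mathbb E|v(\tilde z)-v(\tilde0)|\le C_\epsilon e^{\epsilon\xi}\|v\| .
\label{slope}
\end{equation}
Trial fields have $\mathbb E[v(\tilde z)-v(\tilde0)]=z$. By Eq.~(\ref{slope})
the same holds for $\psi$ and $\psi^\circ$. In particular
$\|\psi\|\ge c_\epsilon e^{-\epsilon\xi}$, which together with
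Eq.~(\ref{trial}) gives $\ln\Sigma=o(\xi)$.

The lattice field $\chi(z)=\psi^\circ(\tilde z)-z$ has stationary increments of
mean zero. They are square integrable by Appendix \ref{applocal}. By the
ergodic theorem, such increments are $L^2$ limits of gradients of stationary
functions.\cite{Kozlov} We use this twice.

First, divide a lattice square into two triangles. The mean signed area of
their images under $z+\chi(z)$ is $1$ in total. For stationary $\chi$ this
holds because the corrections cancel between neighboring squares, and it passes
to the $L^2$ limit. Take $\ell=\eta\xi=R/4$. By Eq.~(\ref{badlocal}), the
configurations with $\ell_*>\ell$ or $N_\ell>\ell^3$ contribute $o(1)$ to this
mean. All others belong to $\mathcal G$ and have the four sites $\tilde z$ in
$B_R$. This proves Eq.~(\ref{seed}).

Second, we show that $\langle\sum_eI_e\cdot\nabla_e(\psi^\circ-x)\rangle=0$.
Let $z_x$ be the lattice point nearest to $x$, and write
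$\psi^\circ(x)-x=\chi(z_x)+f(x)$. The function $f$ is stationary under lattice
shifts, so it does not contribute, by Kirchhoff's law. For the other term, lead
each current $I_{xy}$ along a shortest lattice path from $z_x$ to $z_y$, chosen
by a fixed rule. The resulting lattice current is stationary and free of
sources, and hence orthogonal to $\nabla\chi$. The square integrability needed
in both steps follows from Appendix \ref{applocal} and the exponential decay
of $g$.

By the definition of $\psi$, the current $I$ is also orthogonal to
$\nabla(\psi-x)$. It is therefore orthogonal to $\nabla\phi$, where
$\phi=\psi^\circ-\psi$. The current $I^\circ$ is orthogonal to
$\nabla(\psi^\circ-x^*)$ by definition. It is orthogonal to $\nabla(\psi-x^*)$
because it is free of sources and has finite dissipation in the full network.
It follows that
\begin{equation}
\|\phi\|^2=\Big\langle\sum_e(g_e\nabla_e\psi^\circ-I_e)\cdot\nabla_e\phi\Big\rangle
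=\Big\langle\sum_e(g_e\nabla_e\psi^\circ-I^\circ_e)\cdot\nabla_e\phi\Big\rangle .
\end{equation}
The last bracket vanishes except on short and long bonds. The Cauchy-Schwarz
inequality and Eq.~(\ref{local}) give
\begin{equation}
\|\phi\|^2\le\Big\langle\sum_{\rm short}\frac{|I^\circ_e|^2}{g_e}
+\sum_{\rm long}g_e|\nabla_e\psi^\circ|^2\Big\rangle
\le e^{-2\delta\xi+o(\xi)},
\end{equation}
which is Eq.~(\ref{close}).

\end{document}
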